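\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\br}{\bar r}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title[Normal reduction numbers and Newton polyhedra]{The normal reduction number of Newton non-degenerate surface singularities}
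\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22; Secondary 14B05, 14J17, 14M25}
\keywords{Normal reduction number, Brian\c con--Skoda theorem, Newton polyhedron, Brieskorn hypersurface}

\begin{abstract}
Let $(A,\m)$ be a two-dimensional hypersurface singularity in characteristic zero, defined by a convenient Newton non-degenerate polynomial. Let $N$ be the largest number of positive lattice points on a line which misses the interior of the Newton polyhedron. We prove that both normal reduction numbers $\nr(A)$ and $\br(A)$ equal $N+1$. Moreover, $N+2$ is the least integer $r$ such that $\ol{I^r}\subset Q$ for all $\m$-primary ideals $I$ and all minimal reductions $Q$ of $I$. We deduce a closed formula for every Brieskorn hypersurface, and the inequality $\br(A)\le\br(\m)+1$. For degenerate hypersurfaces the difference $\br(A)-\br(\m)$ is unbounded.
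\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring, and write $\ol I$ for the integral closure of an ideal $I$. Okuma, Watanabe and Yoshida \cite{OWY1,OWY2} ask for the best form of the Brian\c con--Skoda theorem in $A$.

\par\vspace{2mm}
{\bf Question.} How large must $r$ be in order that $\ol{I^r}\subset Q$ whenever $Q$ is a minimal reduction of an $\m$-primary ideal $I$?
\par\vspace{2mm}

For a pseudo-rational ring, $r=\dim A$ is enough \cite{LT}. For a reduced excellent ring some $r$ works, by the uniform theorems of Huneke \cite{Hu} and of Ma, McDonald, R.G. and Schwede \cite{MMRS}. Much less is known about the best value. Sznajdman \cite{Sz} computed it for irreducible plane curves.

Suppose that $A$ is a normal surface singularity. For an $\m$-primary integrally closed ideal $I$ with minimal reduction $Q$, the two normal reduction numbers of \cite{OWY1} are
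\begin{align*}
\nr(I)&=\min\{n\ge0 \mid \ol{I^{n+1}}=Q\ol{I^n}\},\\
\br(I)&=\min\{n\ge0 \mid \ol{I^{s+1}}=Q\ol{I^s}\text{ for all }s\ge n\}.
\end{align*}
They do not depend on $Q$. Their maxima over all $I$ are denoted by $\nr(A)$ and $\br(A)$. Clearly $r=\nr(A)+1$ is enough in the Question. The basic known values are the following.

\begin{prop}[{\cite{Ok}, \cite[Proposition 1.1, Theorem 4.1]{OWY2}}]\label{known}
The numbers $\nr(A)$ and $\br(A)$ both equal $1$ if $A$ is rational, $2$ if $A$ is elliptic, and $d-1$ if $A$ is a homogeneous hypersurface of degree $d\ge3$.
\end{prop}

Beyond these cases there are upper bounds, such as $\br(A)\le p_a(A)+1$ in terms of the arithmetic genus \cite{NNO,OWY3}, and some special families and examples. Nagy, N\'emethi and Okuma \cite[\S1.1]{NNO} list the determination of $\br(A)$ among the major questions of the subject. The difficulty is that the maximum runs over ideals represented on arbitrary resolutions. Even for the Brieskorn hypersurfaces $x^a+y^b+z^c$, a general formula has been available only for the maximal ideal \cite[Theorem 3.1]{OWY1}.

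In this paper we compute both numbers, and answer the Question, for Newton non-degenerate hypersurfaces. Throughout, $k$ is an algebraically closed field of characteristic zero, $f\in k[x_1,x_2,x_3]$ vanishes at the origin, and
\[
A=k[x_1,x_2,x_3]_{(x_1,x_2,x_3)}/(f).
\]
The {\em Newton polyhedron} $\Gamma$ is the convex hull of the sets $m+\R_{\ge0}^3$, where $x^m$ occurs in $f$. One calls $f$ {\em convenient} if it contains a pure power of each variable. One calls $f$ {\em non-degenerate} if, for every compact face of $\Gamma$, the part of $f$ supported on that face has no critical point in $(k^*)^3$. A general polynomial with given Newton polyhedron is non-degenerate. A convenient non-degenerate polynomial has at most an isolated singularity at the origin \cite{Ko}, so that $A$ is normal.

By Merle and Teissier \cite{MT}, the geometric genus $p_g(A)$ is then the number of points of $\Z_{>0}^3$ outside the interior of $\Gamma$. We show that the normal reduction numbers count collinear points among them.

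\begin{defn}
Let $N(f)$ be the largest number of points of $\Z_{>0}^3$ on a line in $\R^3$ which does not meet the interior of $\Gamma$.
\end{defn}

\begin{thm}\label{intro}
Let $f$ be convenient and non-degenerate.
\begin{enumerate}
\item $\nr(A)=\br(A)=N(f)+1$.
\item The least $r$ in the Question is $N(f)+2$.
\item $\br(\m)\le\br(A)\le\br(\m)+1$.
\item If $f=x^a+y^b+z^c$ with $2\le a\le b\le c$, then
\[
\br(A)=\max_{j\in\{\lfloor c/b\rfloor,\,\lceil c/b\rceil\}}
\fl{\frac{a-1}{a}\min\Big\{b,\frac cj\Big\}+\frac{j-1}{j}}.
\]
\end{enumerate}
\end{thm}

In characteristic zero, the homogeneous case of Proposition \ref{known} is a special case. Its proof in \cite{OWY2} uses that the minimal resolution has a single exceptional curve, of known gonality. A non-degenerate singularity may have many exceptional curves of positive genus, and many nodes and cycles in its resolution graph, so we argue differently.

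An ideal with $\br(I)\ge n+2$ yields $n+1$ differential forms whose polar parts are in geometric progression (\S2). We restrict these forms to a general line through a point of the surface over a field of Puiseux series. The residue theorem and an interpolation lemma then force their initial forms to be in geometric progression along the whole line, and this produces $n+1$ collinear lattice points (\S3). Parts (3) and (4) are proved in \S4, where we also show that (3) fails for degenerate hypersurfaces. The interpolation lemma is proved in the Appendix.

\section{The sequence $q(nI)$ and differential forms}

In this section $A$ is normal, but $f$ may be degenerate. Write $f_i=\partial f/\partial x_i$. The canonical module of $A$ is generated by
\[
\omega=\frac{dx_2\wedge dx_3}{f_1}=\frac{dx_3\wedge dx_1}{f_2}=\frac{dx_1\wedge dx_2}{f_3}.
\]

\begin{defn}
A {\em divisorial valuation} is the order $v=\ord_E$ along an irreducible exceptional curve $E$ on a resolution of $\Spec A$. We put
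\[
\delta(v)=-\ord_E(\omega)-1.
\]
Thus $p\,\omega$ has a pole along $E$ if and only if $v(p)\le\delta(v)$.
\end{defn}

Let $I$ be an $\m$-primary integrally closed ideal with minimal reduction $Q=(g,h)$. Take a resolution $X\to\Spec A$ such that $I\cO_X=\cO_X(-Z)$ for a cycle $Z$, and put $q(nI)=h^1(\cO_X(-nZ))$. Since $g$ and $h$ generate $\cO_X(-Z)$, the function $t=h/g$ defines a morphism $X\to\PP^1$. We call an exceptional curve {\em horizontal} if $t$ is not constant on it.

\begin{prop}[{\cite[\S2]{OWY1}, \cite[Proposition 2.2]{OWY2}}]\label{q}
Let $n\ge0$. If $\br(I)\ge n+2$, then $q(nI)>q((n+1)I)$.
\end{prop}

We translate this inequality by Laufer's duality \cite{La}, which is also a main tool in \cite{NNO}.

\begin{prop}\label{prog}
Let $n\ge0$ and $\br(I)\ge n+2$. There exist polynomials $p_0,\dots,p_n$ and a horizontal curve $E$, with valuation $v$, such that:
\begin{enumerate}
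\item for each point $y$ of the exceptional set there is a rational function $\sigma$ such that the forms $(p_i-\sigma g^{n-i}h^i)\,\omega$, $0\le i\le n$, are regular at $y$;
\item $v(p_0)\le\delta(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a sufficiently large cycle $D$ and put $W_s=H^0(\cO_D(K_X+D+sZ))$. By the theorem on formal functions and Serre duality, $\dim W_s=q(sI)$ for $s=n,n+1$.

A general linear combination of $g$ and $h$ has divisor $Z+H$, where $H$ is a general fibre of $t$. This fibre contains no exceptional curve and meets only horizontal ones. Multiplication by the linear combination gives an injection $W_{n+1}\to W_n$, whose image contains every section that is zero near $H\cap D$. By Proposition \ref{q} the injection is not surjective. As $D$ has no embedded points, some $\varphi\in W_n$ has non-zero germ at the generic point of a horizontal curve $E$.

Since $H^1(\cO_X(K_X))=0$, each section $g^{n-i}h^i\varphi$ of $\cO_D(K_X+D)$ lifts to an element $p_i\omega$ of $H^0(\cO_X(K_X+D))\subset A\omega$. After multiplying $\varphi$ by a unit of $A$, we may assume that the $p_i$ are polynomials. A local lift $\sigma\omega$ of $\varphi$ satisfies (1). Finally, $g$ generates $\cO_X(-Z)$ at the generic point of $E$, so $p_0\omega$ has a pole along $E$.
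\end{proof}

Our lower bounds come from a computation with the conductor of a blowing-up, in the spirit of Lipman and Sathaye \cite{LS}.

\begin{lem}\label{lower}
Let $Q=(g,h)$ be a parameter ideal, $I=\ol Q$, and $n\ge0$. Let $v$ be a divisorial valuation such that $v(g)=v(h)$, the residue of $h/g$ is not in $k$, and $n\,v(g)\le\delta(v)$. Then $\br(I)\ge n+2$. If equality holds, then $\ol{I^{n+2}}\not\subset Q$ and $\nr(I)=n+2$.
\end{lem}

\begin{proof}
We first show that the following is impossible:
\begin{equation}\label{imposs}
\ol{I^{s+n+1}}\subset Q^s\quad\text{for all }s\ge1.
\end{equation}
The ring $B=A[h/g]\cong A[T]/(gT-h)$ has dualizing module $\omega_B=B\cdot\omega/g$, and its normalization is $\ol B=\bigcup_s\ol{I^s}/g^s$. So \eqref{imposs} gives $g^{n+1}\ol B\subset B$, whence $g^n\omega\in(\omega_B:\ol B)=\omega_{\ol B}$. Since the residue of $h/g$ is transcendental over $k$, the centre of $v$ on $\ol B$ has height one. Hence $g^n\omega$ has no pole along $v$. This contradicts $n\,v(g)\le\delta(v)$.

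Now \eqref{imposs} holds if $\br(I)\le n+1$. It also holds if $\br(I)=n+2$ and $\ol{I^{n+2}}\subset Q$. The last assertion follows because $\ol{I^{\nr(I)+1}}\subset Q$.
\end{proof}

\section{The Newton polyhedron and the main Theorem}

{\bf In this section, $f$ is convenient and non-degenerate.}

For $w\in\R_{\ge0}^3$ and a polynomial $p$, let $w(p)$ be the minimum of $w\cdot m$ over the monomials $x^m$ of $p$. Let $p_w$ be the sum of the terms attaining the minimum. We put
\[
\delta(w)=w(f)-w_1-w_2-w_3.
\]
By a {\em weight vector} we mean an element of $\Z_{>0}^3$. We begin with a standard toric computation (cf.\ \cite{MT}).

\begin{lem}\label{toric}
\begin{enumerate}
\item If $v$ is a divisorial valuation and $w_i=v(x_i)$, then $\delta(v)\le\delta(w)$.
\item Let $w$ be a primitive weight vector, and let $\phi$ be an irreducible factor of $f_w$ which is not a monomial. There is a divisorial valuation $v$ with $v(x_i)=w_i$ and $\delta(v)=\delta(w)$, such that a Laurent monomial of weight $0$ has residue in $k$ only if it is constant on $\{\phi=0\}$.
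\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be primitive. Choose a basis $y_0,y_1,y_2$ of the group of Laurent monomials with weights $1,0,0$. On $\Spec k[y_0,y_1^{\pm1},y_2^{\pm1}]$ write $f=y_0^{w(f)}\tilde f$, and put $Y=\{\tilde f=0\}$. By non-degeneracy, the scheme $C=Y\cap\{y_0=0\}$ is a smooth curve or is empty. Hence $Y$ is smooth along $C$. The form $dx_1\wedge dx_2\wedge dx_3$ is a unit times $y_0^{w_1+w_2+w_3-1}dy_0\wedge dy_1\wedge dy_2$. So $y_0^{\delta(w)}\omega$ generates $\cO_Y(K_Y+C)$ along $C$. The component of $C$ defined by $\phi$ gives (2).

For (1), suppose that $v(x_i)=ew_i$ with $w$ primitive. Then $v$ has a centre on $C$ and $v(y_0)=e$. A local section of $\cO_Y(K_Y+C)$ has at most a simple pole along $v$. Hence $\delta(v)\le e\,\delta(w)=\delta(ew)$.
\end{proof}

\begin{lem}\label{lines}
For $n\ge0$ the following are equivalent.
\begin{enumerate}
\item $N(f)\ge n+1$.
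\item There are a weight vector $w$ and distinct monomials $M,M'$ of the same weight $\rho$ such that $n\rho\le\delta(w)$.
\item There are $w,M,M'$ as in $(2)$, with $w$ primitive, and a non-monomial irreducible factor $\phi$ of $f_w$ such that $M'/M$ is not constant on $\{\phi=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (3) implies (2). Assume (2). The exponents of $x_1x_2x_3M^{n-i}M'^{\,i}$, $0\le i\le n$, lie on a line along which $w\cdot m$ is constant and at most $w(f)$. This line misses the interior of $\Gamma$, so (1) holds.

Assume (1). There are a positive lattice point $m$ and a non-zero $\mu\in\Z^3$ such that $m+n\mu$ is positive and $m+\R\mu$ misses the interior of $\Gamma$. (If $n=0$, take $\mu$ parallel to a facet whose plane separates $m$ from the interior.) As $f$ is convenient, $\mu$ has entries of both signs. Write $x^\mu=M'/M$ in lowest terms.

Consider the segment
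\[
S=\{w\in\R_{\ge0}^3\mid w\cdot\mu=0,\ w_1+w_2+w_3=1\}.
\]
Its end points are exactly its points with a zero coordinate, and $w(f)=0$ there. The function $w(f)-w\cdot m$ on $S$ is concave, piecewise linear, and negative at the end points. It is non-negative somewhere, since some plane separates the line from the interior of $\Gamma$. So it is non-negative at a break point, which we rescale to a primitive weight vector $w$. Since $x_1x_2x_3M^n$ divides $x^m$, we get $n\,w(M)\le\delta(w)$.

Because $w$ is a break point, the Newton polytope of $f_w$ is not contained in a line parallel to $\mu$. The same then holds for some irreducible factor $\phi$ of $f_w$. Such a $\phi$ is not a monomial and divides no $M'-cM$ with $c\in k$. This proves (3).
\end{proof}

The next proposition is the central step of the paper.

\begin{prop}\label{upper}
Let $I$ be an $\m$-primary integrally closed ideal and let $n\ge0$. If $\br(I)\ge n+2$, then $N(f)\ge n+1$.
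\end{prop}

\begin{proof}
Take $X,t,p_i,E,v$ as in Proposition \ref{prog}, and put $w_i=v(x_i)$. We number the variables so that $w_1\le w_2\le w_3$. By Lemma \ref{toric},
\begin{equation}\label{pole}
w(p_0)\le v(p_0)\le\delta(v)\le\delta(w).
\end{equation}
In particular $\delta(w)\ge0$, which settles the case $n=0$ by Lemma \ref{lines}. Let $n\ge1$.

The line $\{m_1+m_2=n+2,\ m_3=1\}$ contains $n+1$ positive lattice points. So we may assume that it contains an interior point $(m_1,m_2,1)$ of $\Gamma$. Put
\[
\Theta=x_1^{\lfloor m_1\rfloor}x_2^{\,n+1-\lfloor m_1\rfloor}.
\]
The exponent of $x_1x_2x_3\Theta$ is at least $(m_1,m_2,1)$ in each coordinate, so it is also an interior point. Thus $w'(\Theta)>\delta(w')$ for every weight vector $w'$. By Lemma \ref{toric} and \eqref{pole},
\begin{equation}\label{Theta}
\Theta\,\omega\text{ is regular on }X,\qquad w(\Theta)>v(p_0).
\end{equation}

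\medskip\noindent
{\em Step 1. A general line.}
Put $k_0=k(E)$, and identify the completion of $\cO_{X,E}$ with $k_0[[\tau]]$ as a $k$-algebra. Then $x_i$ becomes a series $\xi_i=b_i\tau^{w_i}+\cdots$ with $b_i\in k_0^*$. The series $t_0=t(\xi)$ has constant term $\bar t_0\in k_0\setminus k$.

Let $l_1,l_3$ be indeterminates, let $k_1$ be an algebraic closure of $k_0(l_1,l_3)$, and let $K$ be the algebraically closed field of Puiseux series in $\tau$ over $k_1$. Denote by $|\cdot|$ its $\tau$-adic absolute value, and by $(\cO,\n)$ its valuation ring. Put $r_i=|\tau|^{w_i}$. We consider the line
\[
x(u)=\xi+u\lambda,\qquad
\lambda=(\lambda_1,1,\lambda_3)=(l_1,\,1,\,l_3\tau^{w_3-w_2}),
\]
and the rescaled parameter $U=u/\tau^{w_2}$.

Let $\epsilon=1$ if $w_1=w_2$, and $\epsilon=0$ otherwise. For $G\in k_0[x_1,x_2,x_3]$ put
\[
G^\sharp=G(b_1+\epsilon l_1U,\ b_2+U,\ b_3+l_3U)\in k_1[U].
\]
If $w(p)\ge d$ and $G$ is the part of $p$ of weight $d$, then
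\begin{equation}\label{sharp}
\tau^{-d}p(x(u))\equiv G^\sharp\pmod{\n[U]}.
\end{equation}
If $G^\sharp=0$, then $G$ vanishes on the plane $x_1=b_1$. Since $b_1\ne0$, the map $G\mapsto G^\sharp$ is therefore injective on the weighted homogeneous polynomials of each weight.

Let $F(u)=f(x(u))$. We have $F(0)=0$, and so $f_w(b)=0$. By non-degeneracy and Euler's identity, $\partial f_w/\partial x_2$ and $\partial f_w/\partial x_3$ do not both vanish at $b$. Thus $f_w^\sharp$ has a simple zero at $U=0$. It follows that $|F'(0)|=|\tau|^{w(f)-w_2}$, and that every non-zero root of $F$ satisfies $|u|\ge r_2$.

Let $u_j$ $(j\in J)$ be the non-zero roots of $F$ in $\n$. Put $U_j=u_j/\tau^{w_2}$ and $\eta_j=x(u_j)$. Since $\xi_1\ne l_1\xi_2$, the point $\eta_j$ is not the origin. So it is a $K$-point of the punctured spectrum of $A$, and it extends to a morphism $\Spec\cO\to X$. Let $y_j$ be the image of the closed point. It lies in the exceptional set.

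\begin{clm}\label{roots}
For every $j\in J$ we have the following.
\begin{enumerate}
\item[(a)] $F'(u_j)\ne0$.
\item[(b)] Put $\gamma_j=\tau^{w_1+w_3}U_j/F'(u_j)$. If $e$ is a rational function such that $e\,\omega$ is regular at $y_j$, then $|\gamma_j\,e(\eta_j)|<1$.
\item[(c)] The reduction of $t(\eta_j)$ in $\PP^1(k_1)$ is different from $\bar t_0$.
\end{enumerate}
\end{clm}

\begin{proof}
We omit the index $j$. Consider the $k$-derivations
\[
D_0=\tau\,\partial/\partial\tau,\qquad D_1=l_1\,\partial/\partial l_1,\qquad D_3=l_3\,\partial/\partial l_3
\]
of $K$, where the last two act on coefficients. They all kill $k_0$ and do not increase absolute values. For each of them, $D\eta=D\xi+uD\lambda+(Du)\lambda$ is a tangent vector to the surface at $\eta$. We write $\omega(D,D')$ for $\omega(D\eta,D'\eta)$, and similarly for other forms.

The forms $\theta_1=dx_1-\lambda_1dx_2$ and $\theta_3=dx_3-\lambda_3dx_2$ kill $\lambda$. On the tangent plane at $\eta$ we have
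\[
\Omega:=\theta_1\wedge\theta_3=-F'(u)\,\omega.
\]
Moreover $\theta_1(D_3\eta)=0$, $\theta_3(D_3\eta)=\lambda_3u$ and $\theta_1(D_1\eta)=l_1u$, while $\theta_1(D_0\eta)=D_0\xi_1-l_1D_0\xi_2$ has absolute value $r_1$. Hence
\begin{equation}\label{Omega}
|\Omega(D_0,D_3)|=r_1\,|\lambda_3u|,\qquad|\Omega(D_1,D_3)|=|u|\,|\lambda_3u|.
\end{equation}
This proves (a), and it shows that $|\omega(D_0,D_3)|=|\gamma|$.

At $y$, the sheaf $\cO_X(K_X)$ is generated by a form $d\phi\wedge d\phi'$, where $\phi,\phi'\in\cO_{X,y}$ and $\phi$ vanishes at $y$. Since $|(d\phi\wedge d\phi')(D_0,D_3)|\le|\phi(\eta)|<1$, we obtain (b).

Suppose that $t(\eta)$ reduces to $\bar t_0$. As $\bar t_0\notin k$, the point $y$ is the generic point of a horizontal curve $E'$. If $\phi$ is a local equation of $E'$, then $d\log\phi\wedge dt$ generates $\cO_X(K_X+E')$ at $y$. As $\bar t_0\in k_0$, we have $|D(t(\eta))|<1$ for each of our three derivations. The forms $d\log x_i\wedge d\log x_{i'}$ are sections of $\cO_X(K_X+E')$ at $y$, so
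\[
|(dx_i\wedge dx_{i'})(D,D')|<|x_i(\eta)\,x_{i'}(\eta)|.
\]
Since $|u|\ge r_2$, we have $|x_1(\eta)|\le\max\{r_1,|u|\}$, $|x_2(\eta)|\le|u|$ and $|x_3(\eta)|\le|\lambda_3u|$. Therefore $|\Omega(D,D')|<\max\{r_1,|u|\}\,|\lambda_3u|$ for all $D,D'\in\{D_0,D_1,D_3\}$. This contradicts \eqref{Omega}.
\end{proof}

\noindent
{\em Step 2. The progression extends to the whole line.}

\begin{clm}\label{whole}
There exist $T_*,z_*\in\cO$ and non-zero $\alpha,\beta\in\cO$, with $\alpha=1$ or $\beta=1$, such that
\[
\alpha^n\,\frac{p_i(x(u))}{p_0(\xi)}\equiv L_0^{n-i}L_1^{i}\pmod{\n[U]}\qquad(0\le i\le n),
\]
where $L_0=\beta T_*U+\alpha(1-z_*U)$ and $L_1=\beta U+t_0L_0$.
\end{clm}

\begin{proof}
We verify the hypotheses of Lemma \ref{interp}. Put
\[
z_j=1/U_j,\qquad T_j=1/(t(\eta_j)-t_0),
\]
with $T_j=0$ if $t(\eta_j)=\infty$. Both lie in $\cO$, the second by Claim \ref{roots}(c). The polynomials $T^{n-i}(1+t_0T)^i$ form a basis of the module $\cO[T]_{\le n}$ of polynomials of degree at most $n$. For $c=\sum a_iT^{n-i}(1+t_0T)^i$ with $a_i\in\cO$, put $p_c=\sum a_ip_i$. The coefficient of $T^n$ in $c$ is $\lc(c)=\sum a_it_0^i$.

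Proposition \ref{prog}, at the generic point of $E$, gives $v(p_i-t^ip_0)>\delta(v)\ge v(p_0)$. Hence
\begin{equation}\label{at0}
|p_c(\xi)-\lc(c)\,p_0(\xi)|<|p_0(\xi)|.
\end{equation}
At $\eta_j$ the pair $(g,h)$ is proportional to $(T_j,1+t_0T_j)$. So by Proposition \ref{prog}(1) at $y_j$ and Claim \ref{roots}(b), there is $s_j\in K$, independent of $c$, with
\begin{equation}\label{atj}
|\gamma_j\,p_c(\eta_j)-s_j\,c(T_j)|<1.
\end{equation}
Put $\gamma_0=\tau^{w_1+w_3}/F'(0)$ and $s_0=\gamma_0\,p_0(\xi)$. Then $|s_0|=|\tau|^{v(p_0)-\delta(w)}\ge1$.

Next we use the residue theorem on the line. Since $f$ is convenient, $F\not\equiv0$ modulo $\n[u]$. So $F=F_0F_1$, where $F_0=u\prod_j(u-u_j)$ and $F_1$ is a unit in $\cO[u]/(F_0)$. By Lagrange interpolation,
\[
\frac{P(0)}{F'(0)}+\sum_{j\in J}\frac{P(u_j)}{F'(u_j)}\in\n\qquad\text{for all }P\in\n[u].
\]
For $\zeta\in\cO$ we take $P=\tau^{w_1+w_3}(1-\zeta U)\,p_c(x(u))$ and obtain
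\[
\Big|\gamma_0\,p_c(\xi)+\sum_{j\in J}\gamma_j\,p_c(\eta_j)(z_j-\zeta)\Big|<1.
\]
If $\lc(c)=1$, the first term has absolute value $|s_0|\ge1$. By \eqref{atj}, in that case
\begin{equation}\label{res}
|s_j\,c(T_j)(z_j-\zeta)|\ge|s_0|\quad\text{for some }j\in J.
\end{equation}

The polynomial $\Theta(x(u))\in\cO[u]$ has degree $n+1$, and its leading coefficient is a unit. Let $P_c\in\cO[u]_{\le n}$ be the remainder of $p_c(x(u))$ on division by it. By \eqref{Theta}, Claim \ref{roots}(b) and \eqref{sharp},
\begin{equation}\label{trunc}
|\gamma_j(p_c(\eta_j)-P_c(u_j))|<1,\qquad p_c(x(u))-P_c(u)\in p_0(\xi)\,\n[U].
\end{equation}
Define
\[
\Phi(c)=z^nP_c(\tau^{w_2}/z)/p_0(\xi)\in K[z]_{\le n}.
\]
By \eqref{at0}--\eqref{trunc}, Lemma \ref{interp} applies to $\Phi$, with $s_j/s_0$ and $\gamma_j/(\gamma_0z_j^n)$ in place of $s_j$ and $\gamma_j$. In its conclusion take $c=T^{n-i}(1+t_0T)^i$, substitute $z=1/U$, and multiply by $U^n$. In view of \eqref{trunc}, this gives the claim.
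\end{proof}

\noindent
{\em Step 3. The lattice points.}
Let $d=\min_iw(p_i)$, and let $G_i\in k[x_1,x_2,x_3]$ be the part of $p_i$ of weight $d$. By \eqref{pole}, $d\le\delta(w)$. Let a bar denote reduction modulo $\n$. The $G_i^\sharp$ are not all zero, and $\bar L_0,\bar L_1$ are not both zero. Comparing \eqref{sharp} with Claim \ref{whole}, we find $\kappa\in k_1^*$ such that
\[
G_i^\sharp=\kappa\,\bar L_0^{\,n-i}\bar L_1^{\,i}\qquad(0\le i\le n).
\]
There are three cases. In the first two we use the injectivity of $G\mapsto G^\sharp$.

{\em Case $\bar\beta=0$.} Then $\bar L_0\ne0$ and $\bar L_1=\bar t_0\bar L_0$. So $G_0\ne0$ and $G_1=\bar t_0G_0$. This is impossible, since $\bar t_0\notin k$.

{\em Case $\bar\alpha\bar\beta\ne0$.} Then $\bar L_0$ and $\bar L_1$ are linearly independent. So $G_1/G_0$ is not constant, and $G_n=G_0(G_1/G_0)^n$. Write $G_1/G_0=H'/H$ in lowest terms. The polynomials $H,H'$ are weighted homogeneous of the same weight $\rho$ and are not proportional. Hence there are two distinct monomials of weight $\rho$. Since $H^n$ divides $G_0$, we have $n\rho\le d\le\delta(w)$, and Lemma \ref{lines} applies.

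{\em Case $\bar\alpha=0$.} Then, for $G=G_0$ or $G=G_n$, the polynomial $G^\sharp$ is a non-zero constant multiple of $U^n$. Every variable contributing to the degree in $U$ has weight at least $w_2$, so $nw_2\le d\le\delta(w)$. If $w_1$ divides $w_2$, then Lemma \ref{lines} applies to $x_2$ and $x_1^{w_2/w_1}$.

Suppose that $w_1$ does not divide $w_2$. Then $\epsilon=0$, and $H=G(b_1,x_2,x_3)$ is a non-zero form of degree $n$ in $x_2-b_2$ and $x_3-b_3$. If $\zeta$ is a primitive $w_1$-th root of unity, then $H(\zeta^{w_2}x_2,\zeta^{w_3}x_3)=\zeta^dH$. So the plane curve $H=0$, of degree $n$, has two distinct points of multiplicity $n$, namely $(b_2,b_3)$ and $(\zeta^{w_2}b_2,\zeta^{w_3}b_3)$. Thus $H$ is a constant times $L^n$, where $L$ has degree one.

Since $L(b_2,b_3)=0$ and $b_2b_3\ne0$, at least two monomials $M,M'\in\{1,x_2,x_3\}$ occur in $L$. Hence $G$ contains monomials $x_1^{e_i}M^{n-i}M'^{\,i}$ for $0\le i\le n$. All of them have weight $d$, so their exponents form an arithmetic progression. Adding $(1,1,1)$, we get $n+1$ positive lattice points on a line along which $w\cdot m=d+w_1+w_2+w_3\le w(f)$. Therefore $N(f)\ge n+1$.
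\end{proof}

\begin{thm}\label{main}
Let $f$ be convenient and non-degenerate, and put $N=N(f)$.
\begin{enumerate}
\item $\nr(A)=\br(A)=N+1$.
\item For every $\m$-primary ideal $I$, every minimal reduction $Q$ of $I$ and every $s\ge1$, we have $\ol{I^{s+N+1}}\subset Q^s$. There is a parameter ideal $Q$ with $\ol{Q^{N+1}}\not\subset Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{upper} gives $\br(A)\le N+1$. Applied to $\ol I$, this yields $\ol{I^{s+N+1}}=Q^s\,\ol{I^{N+1}}\subset Q^s$. It remains to find a parameter ideal $Q$ with $\ol{Q^{N+1}}\not\subset Q$, for then $\nr(\ol Q)\ge N+1$.

If $N=0$, take any system of parameters $g,h$ and put $Q=(g^2,h^2)$. Then $gh\in\ol Q\setminus Q$.

Let $N=n+1\ge1$. Take $w,M,M',\rho,\phi$ as in Lemma \ref{lines}(3), and let $v$ be the valuation of Lemma \ref{toric}(2). By prime avoidance there is $h'\in\m^{\rho+1}$ such that $Q=(M,M'+h')$ is a parameter ideal. Both generators have value $\rho$, their ratio has the same residue as $M'/M$, and $n\rho\le\delta(v)$. Since $\br(\ol Q)\le n+2$, Lemma \ref{lower} gives $\ol{Q^{n+2}}\not\subset Q$.
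\end{proof}

\begin{rem}
The invariants in Theorem \ref{main} depend only on the completion of $A$. By finite determinacy, the theorem therefore also holds for convenient non-degenerate power series.

Applying (2) to $I+\m^i$ for all $i$, we get $\ol{I^{s+N+1}}\subset I^s$ for every ideal $I$ of $A$. So $N+1$ is the optimal constant in Huneke's uniform Brian\c con--Skoda theorem \cite{Hu} for this ring.
\end{rem}

\begin{ex}
Let $f$ be homogeneous of degree $d\ge3$ with an isolated singularity. In general linear coordinates it is convenient and non-degenerate. The positive lattice points with $m_1+m_2+m_3\le d$ have coordinates between $1$ and $d-2$, so at most $d-2$ of them are collinear. The line $\{m_1+m_2=d-1,\ m_3=1\}$ attains this number. We recover $\nr(A)=\br(A)=d-1$, which is proved in \cite[Theorem 4.1]{OWY2} in every characteristic.
\end{ex}

\section{The Brieskorn case and the maximal ideal}

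\subsection{Brieskorn hypersurfaces}
Let $f=x^a+y^b+z^c$ with $2\le a\le b\le c$. For an integer $j\ge1$ put
\[
R_j=\fl{\frac{a-1}{a}\min\Big\{b,\frac cj\Big\}+\frac{j-1}{j}}.
\]
By \cite[Theorem 3.1]{OWY1}, $\br(\m)=R_1$. The other terms correspond to the pairs of monomials $y,z^j$. The ideal $(y,z^2)$ was already used for lower bounds in \cite[\S4]{OWY1}.

\begin{thm}\label{brieskorn}
We have $\nr(A)=\br(A)=\max_{j\ge1}R_j$. The maximum is attained at $j=\lfloor c/b\rfloor$ or at $j=\lceil c/b\rceil$.
\end{thm}

\begin{proof}
The sequence $R_j$ is non-decreasing for $j\le c/b$ and non-increasing for $j\ge c/b$. This gives the second assertion.

Let $n\ge0$. By Theorem \ref{main} and Lemma \ref{lines}, $\br(A)\ge n+2$ if and only if there are rational weights $w_x\ge1/a$, $w_y\ge1/b$, $w_z\ge1/c$ and two distinct monomials of the same weight $\rho$ such that
\begin{equation}\label{B}
w_x+w_y+w_z+n\rho\le1.
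\end{equation}
For the monomials $y$ and $z^j$, the best choice is $w_x=1/a$ and $w_y=jw_z=\max\{1/b,j/c\}$. Then \eqref{B} reads $n+2\le R_j$. Hence $\br(A)\ge R_j$ for all $j$.

Conversely, since $R_1\ge a-1\ge1$, it suffices to show that \eqref{B} implies $R_j\ge n+2$ for some $j$. If $n=0$, then $1/a+1/b+1/c\le1$. So $(a,b,c)$ is at least $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$ in each coordinate, and $R_1\ge2$ or $R_2\ge2$. Let $n\ge1$. We may assume that the two monomials are coprime.

If neither involves $x$, they are $y^i$ and $z^j$. The case $i=1$ was treated above. If $i\ge2$, then $1-1/a\ge(2n+1)w_y\ge(n+2)/b$, so $R_1\ge n+2$.

If one of them involves $x$, then $(n+1)/a+1/b+1/c\le1$, so $n+2\le a$. As $R_1\ge a-1$, only the case $n+2=a$ remains. Here $1/b+1/c\le1/a$. If $b\ge a+2$, then $R_1\ge a$. Otherwise $b=a+1$ and $c\ge a(a+1)$, and then $R_a=\fl{a+1-2/a}\ge a$.
\end{proof}

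\begin{ex}
For $(a,b,c)=(2,2g+1,4g+2)$ we get $\br(\m)=g$ and $\br(A)=g+1$.

For $(3,4,6)$ and $(3,4,7)$, the two triples left undecided in \cite[\S4]{OWY1}, we get $\br(A)=2$. These singularities are not elliptic. Non-elliptic singularities with $\br(A)=2$ were found earlier in \cite{NNO}, and a hypersurface example is given in \cite{OWY3}.
\end{ex}

\subsection{Comparison with the maximal ideal}

\begin{thm}\label{maxideal}
If $f$ is convenient and non-degenerate, then
\[
\br(\m)\le\br(A)\le\br(\m)+1.
\]
\end{thm}

\begin{proof}
We must show that $\br(\m)\ge N(f)$. This is trivial if $N(f)=0$. If $N(f)=1$, then $A$ is not regular, so $\br(\m)\ge1$.

Let $N(f)=n+1\ge2$. Take $w$ and $\rho$ as in Lemma \ref{lines}(2), and number the variables so that $w_1\le w_2\le w_3$. Two distinct monomials of the same weight are not both powers of $x_1$, so $\rho\ge w_2$. Hence
\[
\delta(w_2,w_2,w_3)\ge\delta(w)-(w_2-w_1)>(n-1)w_2.
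\]
The function $\delta(1,1,s)$ of $s\ge1$ is concave and piecewise linear, and it tends to $-\infty$. By the last inequality, its maximum exceeds $n-1$.

If the maximum is attained at $s=1$, then $f$ has order at least $n+3$. So $\m^{n+2}$ is not contained in a minimal reduction generated by two linear forms, and $\br(\m)\ge n+2$.

Otherwise the maximum is attained at a break point $s>1$. Let $w'$ be the primitive weight vector proportional to $(1,1,s)$. Then $f_{w'}$ has an irreducible factor with two terms of different degrees in $x_3$, and $x_2/x_1$ is not constant on its zero set. Let $v$ be the corresponding valuation of Lemma \ref{toric}(2). For general $c_1,c_2\in k$, the ideal $Q=(x_1+c_1x_3,\,x_2+c_2x_3)$ is a minimal reduction of $\m$. Lemma \ref{lower}, with $n-1$ in place of $n$, gives $\br(\m)\ge n+1$.
\end{proof}

Without non-degeneracy, the difference $\br(A)-\br(\m)$ can be arbitrarily large.

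\begin{ex}
For $e\ge2$ let
\[
f=(yz^{e-1}-x^e)^2-y^{2e}+z^{2e^2+2e}.
\]
The initial form of $f$ defines the union of the smooth curves $yz^{e-1}-x^e=\pm y^e$ in $\PP^2$, which meet only at $(0:0:1)$. By Euler's identity, a singular point of $\{f=0\}$ has $z=0$, and hence is the origin. So $A$ is normal. Its tangent cone is reduced of degree $2e$. Therefore all powers of $\m$ are integrally closed, and $\br(\m)=2e-1$.

Substitute $x=z^2s$ and $y=z^{e+1}s^e+z^{e^2+1}s'$. Then
\begin{gather*}
f=z^{2e^2+2e}\big(s'^{\,2}-(s^e+z^{e^2-e}s')^{2e}+1\big),\\
dx\wedge dy\wedge dz=z^{e^2+3}\,ds\wedge ds'\wedge dz.
\end{gather*}
The smooth curve $\{z=0,\ s'^{\,2}=s^{2e^2}-1\}$ thus defines a divisorial valuation $v$ with $\delta(v)=e^2+2e-4$ and $v(x)=v(z^2)=2$. Lemma \ref{lower}, applied to $Q=(x,z^2)$, gives
\[
\br(A)\ge\fl{e^2/2}+e.
\]
\end{ex}

\section{Appendix}

We prove the interpolation lemma used in \S3. It is modelled on the classical fact that $n+3$ points in general position in $\PP^n$ lie on a unique rational normal curve (see \cite[Chapter 4]{GH}). Here the points are known only approximately, and they may collide in the reduction.

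Let $K$ be a field with a non-archimedean absolute value and valuation ring $(\cO,\n)$. Fix $n\ge1$. For a polynomial of degree at most $n$, let $\lc$ denote its coefficient in degree $n$.

\begin{lem}\label{interp}
Let $J$ be a finite set, and let $T_j,z_j\in\cO$ and $s_j,\gamma_j\in K$ for $j\in J$. Let $\Phi\colon\cO[T]_{\le n}\to K[z]_{\le n}$ be $\cO$-linear. Assume the following for all $c\in\cO[T]_{\le n}$.
\begin{enumerate}
\item $|\lc(\Phi(c))-\lc(c)|<1$.
\item $|\gamma_j\Phi(c)(z_j)-s_jc(T_j)|<1$ for all $j\in J$.
\item If $\lc(c)=1$ and $\zeta\in\cO$, then $|s_jc(T_j)(z_j-\zeta)|\ge1$ for some $j\in J$.
\end{enumerate}
Then there exist $T_*,z_*\in\cO$ and non-zero $\alpha,\beta\in\cO$, with $\alpha=1$ or $\beta=1$, such that for all $c\in\cO[T]_{\le n}$
\[
\alpha^n\Phi(c)\equiv\beta^n\,c\Big(T_*+\frac\alpha\beta(z-z_*)\Big)\pmod{\n[z]}.
\]
\end{lem}

\begin{proof}
By (3), the set $\{T_j\mid s_j\ne0\}$ has more than $n$ elements. Choose a subset $M\subset J$ with $n+1$ elements which maximizes $|\det(s_mT_m^i)_{m\in M,\,0\le i\le n}|$. This determinant is non-zero. For $m\in M$ put
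\[
c_m=\prod_{m'\in M\setminus\{m\}}(T-T_{m'}),\qquad e_m=\prod_{m'\in M\setminus\{m\}}(z-z_{m'}).
\]
By maximality, $|s_jc_m(T_j)|\le|s_mc_m(T_m)|$ for all $j$. So $|s_mc_m(T_m)|\ge1$ by (3).

We first make (2) exact on $M$. Put $B_m=\Phi(c_m)/(s_mc_m(T_m))$ and $\Lambda=\sum_m\cO B_m$. By (1) and (2), the elements $\lc(P)$ and $\gamma_jP(z_j)$ lie in $\cO$ for all $P\in\Lambda$, and the matrix $(\gamma_{m'}B_m(z_{m'}))$ is the identity modulo $\n$. Hence $P\mapsto(\gamma_mP(z_m))_m$ maps $\Lambda$ isomorphically onto $\cO^M$. In particular, the $\gamma_m$ are non-zero and the $z_m$ are distinct. Also, $\Lambda$ has a basis consisting of scalar multiples of the monic polynomials $e_m$, so $\Lambda\subset\cO[z]$.

Adding to $\Phi$ a linear map with values in $\n\Lambda$ therefore changes neither the hypotheses nor the conclusion. So we may assume that $\gamma_m\Phi(c)(z_m)=s_mc(T_m)$ for all $m\in M$ and all $c$. Then $\Phi(c_m)=\kappa_me_m$ with $\kappa_m\in1+\n$, and
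\begin{equation}\label{A1}
\Phi(c)(z_m)=c(T_m)\,\kappa_m\,\frac{e_m(z_m)}{c_m(T_m)}.
\end{equation}

Next we find one more point. Apply (3) with $c=c_m$ and $\zeta=z_m$ for some $m\in M$, and call the resulting index $*$. By (2),
\[
\Big|\gamma_*\prod_{m\in M}(z_*-z_m)\Big|\ge1.
\]
After translating $T$ and $z$, we may assume that $T_*=z_*=0$. Put
\[
a=\gamma_*\prod_{m\in M}(-z_m),\qquad b=s_*\prod_{m\in M}(-T_m),\qquad
\varepsilon_m=\gamma_*\Phi(c_m)(0)-s_*c_m(0).
\]
Then $|a|\ge1$ and $\varepsilon_m\in\n$. Multiplying the definition of $\varepsilon_m$ by $T_mz_m$, we get
\[
b\,z_m=a\,T_m\theta_m,\qquad\text{where }\theta_m=\kappa_m+\varepsilon_mz_m/a\in1+\n.
\]
Some $T_m$ is non-zero, so $b\ne0$. Write $b/a=\alpha/\beta$, where $\alpha,\beta\in\cO$ and one of them is $1$. The elements $T'_m=T_m/\alpha$ and $z'_m=z_m/\beta$ satisfy $z'_m=T'_m\theta_m$. Hence both lie in $\cO$.

Regard $\mathbf T'=(T'_m)$, $\mathbf z'=(z'_m)$, $\kappa=(\kappa_m)$, $\varepsilon=(\varepsilon_m)$ and $\theta=(\theta_m)$ as elements of the ring $K^M$, and put $R=\cO[\mathbf T',\mathbf z']$. This is a finite $\cO$-algebra, so $1+\n R$ is a group. The coefficients of $c_m$ are the values at $T_m$ of polynomials over $\cO$ which do not depend on $m$. Therefore (1) and (2) show that $\kappa-1$ and $\varepsilon$ lie in $\n R$. Thus $\theta\in1+\n R$, and $\mathbf T'\equiv\mathbf z'$ modulo $\n R$. By Nakayama's lemma, $R=\cO[\mathbf z']$. It is free over $\cO$ with basis $1,\mathbf z',\dots,\mathbf z'^{\,n}$.

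Write $\mathbf T'=\mathbf z'+\phi(\mathbf z')$, where $\phi$ is a polynomial with coefficients in $\n$. Let $\Delta(x,y)$ be the polynomial $1+(\phi(x)-\phi(y))/(x-y)$. Then
\[
\frac{c_m(T_m)}{e_m(z_m)}=\Big(\frac\alpha\beta\Big)^n\prod_{m'\in M\setminus\{m\}}\Delta(z'_m,z'_{m'}).
\]
The product on the right is the $m$-th component of
\[
\Delta(\mathbf z',\mathbf z')^{-1}\prod_{m'\in M}\Delta(\mathbf z',z'_{m'})\in1+\n R.
\]
So \eqref{A1} gives $(\alpha/\beta)^n\,\Phi(c)(\beta\mathbf z')-c(\alpha\mathbf z')\in\n R$. The polynomial
\[
(\alpha/\beta)^n\,\Phi(c)(\beta z')-c(\alpha z')
\]
in the variable $z'$ has degree at most $n$, so its coefficients lie in $\n$. Substituting $z'=z/\beta$ and multiplying by $\beta^n$, we obtain the assertion.
\end{proof}

\end{document}
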